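# Field-induced rise of the dielectric constant of glasses in the standard two-level system model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the real part $\chi'$ of the nonlinear low-frequency susceptibility of the two-level system model, keeping phase coherence and using no lower cutoff on the tunneling energy. Le Cochec and Ladieu found numerically that this model gives a strong *decrease* of $\chi'$ with the field $E$, contrary to experiment, and concluded that a field-induced relaxation must be added. We show that their decrease comes from dephasing about the zero-field axis, which overestimates the saturation rate by about $10^{10}$. With dephasing about the instantaneous axis, the low-frequency limit of the Bloch equations is a quadrature valid at every field. It contains an energy $a_*\simeq0.1$–$0.3$ mK fixed by the relaxation times. We prove that $\chi'$ *exceeds* its linear value once $p_0E$ and $k_BT$ are large compared with $a_*$, and we obtain the onset law $(E/T)\ln E$ with its exact constants. The increase is also proved in the absence of any dephasing, at all temperatures.

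---

Below 1 K, the dielectric properties of glasses are governed by tunneling two-level systems (TLS) [1]. In the kHz range, $\chi'$ has a minimum at a temperature $T_{rev}$ of a few tens of mK. Rogge *et al.* [2] found that, below $T_{rev}$, raising the measuring field increases $\chi'$ and steepens its temperature dependence.

Two calculations within the standard model disagree about this effect. The adiabatic approximation [3,4] keeps only the level populations and gives an increase. However, that increase is dominated by the smallest tunneling energies $\Delta_0$, and the approximation fails for $\Delta_0\lesssim\sqrt{\hbar\omega p_0E}$, where $p_0$ is the TLS dipole [4]. It therefore needs a cutoff $\Delta_{0,min}$, which was fitted at about 3 mK in Ref. [5].

Le Cochec and Ladieu [6] kept the coherences and solved Bloch equations numerically. They found a "quantum saturation", in which $\chi'$ falls as $\sqrt E$. They recovered the observed sign only by adding the relaxation mechanism of Burin *et al.* [7]. The saturation was then used to interpret data on thin films [8]. Later work on nonadiabatic driving [9] deals with bias sweeps and microwave loss, and to our knowledge it has not settled the disagreement.

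Here we settle it by solving the Bloch equations in the low-frequency limit. Section I treats the model with a finite dephasing time. Section II removes the dephasing altogether and then turns to experiments. We borrow the cycle-averaged population from the adiabatic theory [3,4], the dephasing-induced transition rate from Refs. [10,11], and the iterated adiabatic basis from Ref. [12]. The new results are the cutoff-free limit (6), the bounds (12), and the laws (17)–(21).

## I. STANDARD MODEL WITH DEPHASING

### A. Bloch equations

#### 1. A TLS in a slow field

We set $\hbar=k_B=1$ except in estimates, and write $g=\Delta_0$, $a=2|\mathbf p_0\cdot\mathbf E|$ and $\varphi=\omega t$. The Hamiltonian is $H=-\frac12(x\sigma_z+g\sigma_x)$, with

$$x=\Delta+a\cos\varphi,\qquad \epsilon=\sqrt{x^2+g^2},\qquad \cos\theta=\frac x\epsilon,\qquad \dot\theta=\frac{a\omega g\sin\varphi}{\epsilon^2}. \tag{1}$$

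Let $m=\tanh(\epsilon/2T)$ and $h=\epsilon/m$. The rates are those of Ref. [6]:

$$\Gamma_1=\frac{g^2h}{\kappa_1},\qquad \gamma=\frac1{\tau_2}=\frac T{\kappa_2},\qquad \Gamma_2=\gamma+\frac{\Gamma_1}2 .$$

Let $w$ be the component of the Bloch vector $\mathbf r$ along $\mathbf n=(\sin\theta,0,\cos\theta)$, and $\zeta$ its complex transverse component. With $\lambda=\Gamma_2+i\epsilon$,

$$\dot w=\dot\theta\,\mathrm{Re}\,\zeta-\Gamma_1(w-m), \tag{2a}$$

$$\dot\zeta=-\lambda\zeta-\dot\theta\,w. \tag{2b}$$

The flow is a strict contraction, so it has a unique periodic solution, and $|\mathbf r|\le1$. The dipole is proportional to $r_z=w\cos\theta-\sin\theta\,\mathrm{Re}\,\zeta$.

Let $\langle\cdot\rangle$ denote the average over a period. For the standard distribution $\bar P\,d\Delta\,dg/g$, with an upper cutoff $W>a$, we define

$$X=\frac2a\langle r_z\cos\varphi\rangle,\qquad \mathcal X(a)=\int_0^W\frac{dg}g\int_0^Wd\Delta\,X,\qquad \chi'=3\chi_0\int_0^1\mu^2\,\mathcal X(2p_0E\mu)\,d\mu . \tag{3}$$

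Here $\chi_0=\frac23\bar Pp_0^2$, and the last integral is the average over dipole orientations. The $g$ integral starts at zero. Well below $T_{rev}$, the linear response is the usual $\mathcal X(0)\simeq\ln(W/T)+\mathrm{const}$.

#### 2. The axis of dephasing

The essential difference from Ref. [6] is the axis about which $\gamma$ acts. There, the $\tau_2$ term damps the components transverse to the *zero-field* axis. In a static field the Gibbs state has such a component, so it is not stationary. The TLS then stays hotter than its environment forever, although nothing does work on it.

The $\tau_2$ process is meant to exchange no energy, and this fixes its form. Let $\mathcal L$ be a Lindblad generator with jump operators $L_j$ which conserves $A=\mathbf n\cdot\boldsymbol\sigma$. Since $A^2=1$,

$$0=\mathcal L^\dagger(A^2)-A\,\mathcal L^\dagger(A)-\mathcal L^\dagger(A)\,A=\sum_j[L_j,A]^\dagger[L_j,A].$$

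Every $L_j$ thus commutes with $A$, which gives the $\gamma$ term of Eq. (2b). Appendix A of Ref. [6] itself notes that a static field should only shift $\Delta$. Equations (2) have this property, whereas the equations solved there do not.

#### 3. Solution at low frequency

Dephasing now changes the populations only because the axis moves. The corresponding rate is

$$R=\frac{\gamma\,\dot\theta^2}{\epsilon^2+\gamma^2}. \tag{4}$$

It was derived in Ref. [11] for a single passage that is slow compared with the dephasing. Its competition with $\Gamma_1$ defines the energy

$$a_*=\left[\frac{(\hbar\omega)^2\kappa_1}{2T\tau_2}\right]^{1/4}=\left[\frac{(\hbar\omega)^2\kappa_1}{2\kappa_2}\right]^{1/4}, \tag{5}$$

which does not depend on $T$.

**Result 1.** *Let $\omega\to0$ at fixed $a$, $T$, $W$ and $a_*$. Let $\gamma\to b\ge0$, with $\tau_2$ growing at most as a power of $1/\omega$. Then*

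$$\mathcal X(a)\to\int_0^W\frac{dg}g\int_0^Wd\Delta\;KN, \tag{6}$$

$$K=2\Big\langle\frac{g^2\sin^2\varphi}{\epsilon^3}\Big\rangle,\qquad N=\frac{\langle\epsilon\rangle}{\langle h\rangle+2TS},\qquad S=a_*^4a^2\Big\langle\frac{\sin^2\varphi}{\epsilon^4(\epsilon^2+b^2)}\Big\rangle . \tag{7}$$

The proof is in Appendix A. It includes the TLS whose passages are not adiabatic, and it does not require the condition $\omega\tau_2\ll1$ of Ref. [6]. In this limit $\Gamma_1/\omega\to0$, so it describes $T\ll T_{rev}\sim(\omega\kappa_1)^{1/3}$.

Take 1 kHz ($\hbar\omega=48$ nK) and $\kappa_1=10^{-8}$ sK$^3$. The value $\kappa_2=10^{-9}$ sK of Ref. [6] gives $a_*=0.33$ mK. The value $\tau_2\simeq10\ \mu$s at 20 mK, quoted in Ref. [8], gives $a_*=0.09$ mK. For $a=1$ mK, the term $S$ suppresses the TLS with $g$ below $0.1$–$0.3$ mK. At that boundary and at 10 mK, the small parameters are $\hbar\omega a/g^2\lesssim4\times10^{-3}$ and $\Gamma_1/\omega\lesssim4\times10^{-5}$.

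It is useful to read $K$ as a probability density. Let $y$ have the density $g^2/[2(y^2+g^2)^{3/2}]$, and let $z$ independently have the density $(2/\pi)\sqrt{1-z^2}$. Then $K/2$ is the density of $\Delta=y+az$. We write $\mathbb E$ for averages over such variables.

In particular, $\int_0^\infty K\,d\Delta=1$ for every $a$, so we can let $W\to\infty$ in the difference $\delta\mathcal X=\mathcal X(a)-\mathcal X(0)$:

$$\delta\mathcal X=\int_0^\infty\frac{dg}g\,(Y-Y_0),\qquad Y=\int_0^\infty KN\,d\Delta,\qquad Y_0=Y|_{a=0}. \tag{8}$$

The rest of Section I analyzes Eq. (8).

### B. Field dependence of $\chi'$

#### 1. Size of the quantum saturation

We first work to lowest order in $a/\epsilon$. Equation (10) of Ref. [6] contains, in place of $R$, the rate $R_{fixed}=\gamma(ag\cos\varphi/\epsilon)^2/(\epsilon^2+\gamma^2)$. Therefore

$$\langle R_{fixed}\rangle/\langle R\rangle=(\epsilon/\hbar\omega)^2, \tag{9}$$

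which is $10^{10}$ for $\epsilon=5$ mK at 1 kHz.

For $b\ll\epsilon\ll T$, the ratio of either rate to $\Gamma_1$ has the form $(\epsilon_s/\epsilon)^n$. Since $K\,d\Delta\,dg/g=\sin\theta\,d\theta\,d\epsilon/\epsilon$,

$$\delta\mathcal X\simeq-\frac1{2T}\int_0^\infty\frac{d\epsilon}{1+(\epsilon/\epsilon_s)^n}=-\frac{\epsilon_s}{2T}\,\frac{\pi/n}{\sin(\pi/n)} .$$

With $R_{fixed}$ and a dipole along the field, $n=4$ and $\epsilon_s^4=(p_0E)^2\kappa_1/\kappa_2$. This gives

$$\delta\mathcal X_{fixed}\simeq-\frac{\pi}{4\sqrt2}\sqrt\eta,\qquad \eta=\frac{p_0E}T\Big(\frac{\kappa_1}{T^2\kappa_2}\Big)^{1/2}. \tag{10}$$

As $\mathcal X(0)\simeq7$–$9$, the relative drop is $(0.06$–$0.08)\sqrt\eta$. Ref. [6] fitted $0.1\sqrt\eta$, with $0.45\pm0.05$ in place of the exponent $1/2$ inside $\eta$. The fixed axis thus accounts for that numerical law.

With $R$, one has $n=6$, and for $a\ll a_*$

$$\delta\mathcal X\simeq-\frac{\pi}{6T}\Big(\frac{a^2a_*^4}2\Big)^{1/6}. \tag{11}$$

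A small saturation survives. We now show that it never exceeds $1.4\,a_*/T$ and that it is overcome at larger fields.

#### 2. Sign of the nonlinear response

**Result 2.** *Let $\ell=T\tanh(a/T)$. For all $a$, $T$, $a_*$ and $b$, Eq. (8) obeys*

$$\delta\mathcal X>\frac{128}{45\pi^2}\,\frac\ell T\,\ln\frac{\ell}{10a_*}\ge0\qquad\text{if }\ell\ge10a_*, \tag{12a}$$

$$\delta\mathcal X>-1.4\,\frac{a_*}T\qquad\text{if }\ell\le10a_*. \tag{12b}$$

*i) Gain from the frozen populations.* Let $N_{ad}$ and $Y_{ad}$ be the values of $N$ and $Y$ at $S=0$. Both $h$ and $m$ increase with $\epsilon$, so Chebyshev's inequality gives $N_{ad}=\langle hm\rangle/\langle h\rangle\ge\langle m\rangle$. Regarding $m$ as a function of $x$, we get

$$Y_{ad}\ge\mathbb E\,m(y+a\xi),\qquad \xi=z+\cos\varphi, \tag{13}$$

where $\varphi$ is uniform and independent of $y$ and $z$.

Both $y$ and $\xi$ have even unimodal densities, and $c\equiv\mathbb E|\xi|=64/9\pi^2$ (Appendix B). Shifting such a variable can only lower its probability of lying in a centered interval. It therefore raises the mean of any increasing function of $|x|$.

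Applied to $y$, this gives $Y_{ad}\ge Y_0$. Applied to $\xi$, it gives

$$Y_{ad}\ge\mathbb E\tanh\frac{a|\xi|}{2T}\ge\frac{c\,\ell}{2T},$$

where we used $|\xi|\le2$ and the concavity of $\tanh$. Also $m\le\epsilon/2T$ implies $Y_0\le\pi g/4T$. Hence

$$Y_{ad}-Y_0\ge\frac\pi{4T}(g_1-g)_+,\qquad g_1=\frac{2c}\pi\,\ell . \tag{14}$$

*ii) Loss from saturation.* Changing variable from $\varphi$ to $x$,

$$S\le\frac{a_*^4a}\pi\int_{-\infty}^\infty\frac{dx}{\epsilon^6}=\frac{3a_*^4a}{8g^5}. \tag{15}$$

We have $\langle h\rangle\ge\max(2T,2a/\pi)$ and $\min(a,\pi T)\le\pi\ell/\tanh\pi$. It follows that

$$\frac{2TS}{\langle h\rangle}\le\sigma\equiv\Big(\frac{g_c}g\Big)^5,\qquad g_c^5=\frac65a_*^4\ell .$$

Thus $Y\ge Y_{ad}/(1+\sigma)$, and

$$Y-Y_0\ge\frac\pi{4T}\,\frac{(g_1-g)_+-g\sigma}{1+\sigma}. \tag{16}$$

*iii) Sum over $g$.* Integrating Eq. (16) separately below and above $g_1$ gives

$$\delta\mathcal X\ge\frac{c\,\ell}{2T}\left[\ln\frac{g_1}{g_c}-1-\frac14\Big(\frac{g_c}{g_1}\Big)^5\right].$$

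Since $g_1/g_c>2.78\,(\ell/10a_*)^{4/5}$, this proves (12a). Keeping only the negative term of Eq. (16) gives

$$\delta\mathcal X\ge-\frac{\pi g_c}{4T}\,\frac{\pi/5}{\sin(\pi/5)}>-0.84\,\frac{g_c}T .$$

For $\ell\le10a_*$ we have $g_c<1.65\,a_*$, which proves (12b).

The increase has a simple origin. A TLS with $g\ll a$ is polarizable only while it crosses $x=0$, where its gap is small. Its population is set by the whole cycle, during most of which the gap is of order $a$. It therefore reaches the crossing *colder* than the phonons, as in adiabatic demagnetization.

#### 3. Explicit laws

We now take $b=0$, which is appropriate when $\hbar/\tau_2\ll a_*$. At 10 mK the ratio of these energies is $0.2$ and $0.004$ for the two parameter sets above. The following laws are derived in Appendix B.

*i) Onset, $a_*\ll a\ll T$.*

$$\delta\mathcal X=\frac{128}{45\pi^2}\,\frac aT\left[\ln\frac a{Ba_*}+o(1)\right],\qquad B=\frac{(3/4)^{1/4}\,e^{209/48}}{32}\simeq2.26 . \tag{17}$$

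The prefactor in (12a) is therefore optimal. Averaging over orientations gives

$$\frac{\chi'(E)-\chi'(0)}{\chi_0}\simeq\frac{64}{15\pi^2}\,\frac{p_0E}{k_BT}\,\ln\frac{p_0E}{1.45\,a_*}. \tag{18}$$

*ii) Any fixed $a/T$, with $a_*\to0$.*

$$\delta\mathcal X=\frac45F\Big(\frac aT\Big)\ln\frac T{a_*}+O(1),\qquad F(u)=\mathbb E_z\,\frac{\langle|z+\cos\varphi|\rangle}{\big\langle|z+\cos\varphi|\coth\big(\tfrac u2|z+\cos\varphi|\big)\big\rangle}. \tag{19}$$

$F$ is the small-$g$ response of the adiabatic theory. Since $\coth$ decreases, $F$ increases strictly from 0 to 1.

*iii) Strong field, $a\to\infty$.*

$$\delta\mathcal X\to\frac45\ln\frac T{a_*}+\mathrm{const}, \tag{20}$$

where the constant is a pure number. The slope of $\chi'$ against $\ln T$ thus falls from $-\chi_0$ to $-\chi_0/5$.

## II. REMOVING THE DEPHASING

### A. Strictly independent TLS

One may ask whether the increase relies on the phenomenological time $\tau_2$, or on $T\ll T_{rev}$. We therefore set $\gamma=0$ and keep $\omega/\Gamma_1$ finite. Landau–Zener transitions, and the interference between successive passages, must then be controlled.

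**Result 3.** *Let $\gamma=0$, and let $\omega\to0$ at fixed $a$, $T$, $W$ and $\omega\kappa_1$, that is, at any fixed $T/T_{rev}$. Then Eqs. (2) and (3) give*

$$\delta\mathcal X=\Big[\frac12+o(1)\Big]F\Big(\frac aT\Big)\ln\frac a{\hbar\omega}. \tag{21}$$

The proof is in Appendix C. The leading term is positive and strictly increasing in $a$, on both sides of $T_{rev}$. The scale $\sqrt{\hbar\omega a}$ was known as the limit of validity of the adiabatic theory [4]. Equation (21) shows that it is the actual cutoff, because the TLS below it add only a bounded amount.

### B. Comparison with experiments

We compare with the trends of Ref. [2], as summarized in Ref. [6], and make no fit. Three of them follow with no added relaxation channel:

- $\chi'$ rises with $E$, by Eqs. (12a) and (18).
- The slope below $T_{rev}$ first steepens, since the added term varies as $1/T$.
- The curve flattens when $k_BT\ll p_0E$, by Eq. (20).

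Extrapolating Eq. (18) to its zero places the start of the rise at $p_0E\sim0.1$–$0.5$ mK. At 10 mK this is $(0.01$–$0.05)\,k_BT$, comparable with the observed end of the linear regime, $(0.02$–$0.12)\,k_BT$.

Our results do not give a strictly flat plateau of field-dependent height, and we have not calculated $T_{rev}(E)$. Interactions may matter for both, and the mechanism of Ref. [7] is not excluded. The sign of the nonlinearity, however, is not evidence for it. Likewise, the disappearance of the minimum in thin films [8] cannot be attributed to the saturation (10), and needs another explanation.

### C. Predictions

*i) Dispersion without loss.* Since $a_*\propto\sqrt\omega$, Eq. (19) contains the term $-\frac25F\ln\omega$. Without dephasing it becomes $-\frac12F\ln\omega$. A fixed cutoff $\Delta_{0,min}$ gives no such term for $T\ll T_{rev}$. The proof of Result 1 also applies to the out-of-phase response, whose limit vanishes because $\langle\cos\theta\sin\varphi\rangle=0$. By contrast, an added relaxation with a rate near $\omega$ brings a loss comparable with its contribution to $\chi'$.

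*ii) Third harmonic.* For $a_*\ll a\ll T$, and to leading order in the logarithm, the third harmonic of the polarization is $1/25$ of the nonlinear part of the fundamental (Appendix B). This ratio contains no material parameter.

## III. CONCLUSIONS

When dephasing respects thermal equilibrium in a static field, the standard TLS model predicts the observed sign of the nonlinear dielectric response. The strong quantum saturation of Ref. [6] is replaced by a dip of at most $1.4\,\chi_0a_*/T$, followed by the rise (18). The dynamics supplies its own cutoff on the tunneling energy, so no $\Delta_{0,min}$ has to be fitted. These statements are asymptotically exact for the Markovian equations (2). Slow, non-Markovian spectral diffusion remains to be treated.

## IV. APPENDIX

In Appendices A and C, the constants $C$ do not depend on $\omega$, $\Delta$ or $g$. In Appendix B they are pure numbers.

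### A. The low-frequency limit

#### 1. A bound for all tunneling energies

Averaging $d|\mathbf r|^2/dt$ over a period gives

$$\langle\Gamma_2|\zeta|^2\rangle=\langle\Gamma_1w(m-w)\rangle\le\tfrac14\langle\Gamma_1\rangle .$$

By Eq. (5), $\Gamma_1=\gamma\omega^2g^2h/(2Ta_*^4)$. Since $\Gamma_2\ge\gamma$,

$$\langle|\zeta|^2\rangle^{1/2}\le C\omega g. \tag{A1}$$

Equations (2) also give

$$\dot r_z=-\Gamma_1(w-m)\cos\theta+\sin\theta\,\mathrm{Re}(\lambda\zeta). \tag{A2}$$

As $X=-(2/a\omega)\langle\dot r_z\sin\varphi\rangle$, we obtain $|X|\le Cg$, whether or not the motion is adiabatic. This bound is integrable against $dg/g$. By dominated convergence, it suffices to prove $X\to KN$ at fixed $\Delta$ and $g>0$.

#### 2. An adiabatic invariant

Let $s=\omega/g^2$ be small. Starting from $\zeta_0=0$, define the periodic functions

$$w_j=\sqrt{1-|\zeta_j|^2},\qquad \zeta_{j+1}=\frac i\epsilon\big(\dot\zeta_j+\dot\theta w_j\big).$$

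Each $\varphi$ derivative costs at most $C/g$, and $\epsilon\ge g$. By induction,

$$|\partial_\varphi^l(\zeta_{j+1}-\zeta_j)|\le C_{jl}\,s^{j+1}g^{-l}.$$

In particular, $\zeta_k=i\dot\theta/\epsilon+O(s^2)$ for $k\ge1$.

The pair $(w_k,\zeta_k)$ solves the undamped Eq. (2b) with the residual $\varrho=i\epsilon(\zeta_k-\zeta_{k+1})=O(s^{k+1})$. It solves the undamped Eq. (2a) with the residual $-\mathrm{Re}(\bar\zeta_k\varrho)/w_k$. The undamped flow is a rotation and conserves scalar products. Hence $I=w_kw+\mathrm{Re}(\bar\zeta_k\zeta)$ obeys

$$\dot I=-\Gamma_1w_k(w-m)-\Gamma_2\,\mathrm{Re}(\bar\zeta_k\zeta)+O(s^{k+1}). \tag{A3}$$

#### 3. The population

Fix $\Delta$ and $g$. By (2a) and (A1), $w$ varies by $O(\omega)$ over a period. Equation (2b) can be written as

$$\zeta=-(\dot\zeta+\dot\theta w)/\lambda. \tag{A4}$$

We insert (A4), integrate by parts once and use (A1):

$$\mathrm{Re}\langle\bar\zeta_k\zeta\rangle=\mathrm{Re}\Big\langle\frac{i\dot\theta^2w}{\epsilon\lambda}\Big\rangle+O(\omega^3)=\Big\langle\frac{\dot\theta^2w}{|\lambda|^2}\Big\rangle+O(\omega^3).$$

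The assumption on $\tau_2$ lets us choose $k$ such that $\omega^{k+1}=O(\gamma\omega^3)$. The period average of (A3) is then

$$\langle\Gamma_1(w-m)\rangle+\langle Rw\rangle=O(\gamma\omega^3).$$

Now $\langle\Gamma_1+R\rangle$ is of exact order $\gamma\omega^2$. Therefore

$$w=\frac{\langle\Gamma_1m\rangle}{\langle\Gamma_1+R\rangle}+O(\omega)\to N .$$

By (A1), $\zeta$ does not contribute to the limit of $X$. An integration by parts gives $(2/a)\langle\cos\theta\cos\varphi\rangle=K$. This proves Result 1.

### B. Evaluation of the quadrature

#### 1. Two families of integrals

Let $\rho=\cos\varphi+\cos\varphi'$, with independent uniform phases. The characteristic function of $\xi$ is

$$\frac{2J_0(k)J_1(k)}k=-\frac1k\frac{dJ_0^2}{dk}=\mathbb E\Big[\rho^2\,\frac{\sin k\rho}{k\rho}\Big].$$

Thus $\xi$ is a mixture of centered uniform variables, and its density is even and unimodal. Since $\rho$ is distributed as $2\cos\varphi\cos\varphi'$,

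$$\mathbb E|\xi|^n=\frac{\mathbb E|\rho|^{n+2}}{n+1}=\frac{2^{n+2}\,\Gamma(\frac{n+3}2)^2}{\pi(n+1)\,\Gamma(\frac n2+2)^2}.$$

Its value and its derivative at $n=1$ give

$$c=\frac{64}{9\pi^2},\qquad \mathbb E\big[|\xi|\ln|\xi|\big]=c\Big(3\ln2-\frac{13}6\Big). \tag{B1}$$

For $z=\sin\alpha$, let $e(z)=\langle|z+\cos\varphi|\rangle=\frac2\pi(\cos\alpha+\alpha\sin\alpha)$. An integration by parts gives

$$M(n)\equiv\int_{-\pi/2}^{\pi/2}\cos^n\!\alpha\,(\cos\alpha+\alpha\sin\alpha)\,d\alpha=\frac{n+2}{n+1}\,\frac{\sqrt\pi\,\Gamma(\frac n2+1)}{\Gamma(\frac{n+3}2)} .$$

Hence

$$M(2)=\frac{16}9,\qquad M(4)=\frac{32}{25},\qquad \frac{M'(2)}{M(2)}=\ln2-\frac{11}{12}. \tag{B2}$$

#### 2. Bounds at small $g$

We use $\Delta=y+az$, together with $\mathbb E|y|=g$ and $\langle\epsilon\rangle\le|y|+2a+g$. This gives

$$K\le\frac4{\pi a},\qquad \int_a^\infty K\,d\Delta\le\frac{4g}{\pi a},\qquad \int_a^\infty K\langle\epsilon\rangle\,d\Delta\le5g. \tag{B3}$$

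For $\Delta\le a$ and $b=0$, put $q(x)=\sqrt{a^2-(x-\Delta)^2}$. Then

$$K=\frac{2g^2}{\pi a^2}\int\frac{q\,dx}{\epsilon^3},\qquad S=\frac{a_*^4}\pi\int\frac{q\,dx}{\epsilon^6}.$$

The function $q$ is concave on an interval containing 0, so $q/|x|$ decreases away from 0 on each side. The region $|x|<g$ therefore carries at least a fixed fraction of the first integral. It follows that

$$K/S\le C\,g^5/(a_*^4a^2). \tag{B4}$$

#### 3. The onset law

Put $g_0=(a_*^4a)^{1/5}$ and split Eq. (8) as

$$\delta\mathcal X=\int_{g_0}^\infty\frac{dg}g(Y_{ad}-Y_0)+\int_0^\infty\frac{dg}g\int_0^\infty d\Delta\,K\big[N-N_{ad}\mathbf 1_{g>g_0}\big]-\int_0^{g_0}\frac{dg}gY_0 . \tag{B5}$$

We multiply by $2T$, let $T\to\infty$, and then let $a/a_*\to\infty$. The third term is $O(g_0)=o(a)$.

*First term.* The first $x$ derivatives of $\epsilon$ and $h$ are bounded by 1, and their second derivatives by $C/g$. Also $h\ge\max(2T,\epsilon)$. So the second $a$ derivative of $2TN_{ad}$, taken at $\Delta=y+az$, is bounded by $C/g$. As $Y_{ad}$ is even in $a$, we get $2T(Y_{ad}-Y_0)\le Ca^2/g$, which justifies the limit $T\to\infty$.

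In that limit, $2T(Y_{ad}-Y_0)=\mathbb E\,G(a\xi)$, where

$$G(v)=\mathbb E\big[\epsilon(y+v)-\epsilon(y)\big]=\frac2\pi\int_0^\infty g^2\mathcal K_1^2(gk)\,(1-\cos kv)\,dk .$$

Here $\mathcal K_1$ is the modified Bessel function. We used $G''=\frac12\epsilon''*\epsilon''$ and the Fourier transform $2gk\,\mathcal K_1(gk)$ of $\epsilon''$.

With $\gamma_E$ Euler's constant,

$$\int_\tau^\infty t\,\mathcal K_1^2\,dt=-\ln\frac\tau2-\gamma_E-\frac12+o(1),\qquad \int_0^\infty\frac{1-\cos t}{t^2}\ln t\,dt=\frac\pi2(1-\gamma_E),$$

the first as $\tau\to0$. Hence $\int_{g_0}^\infty G\,dg/g\simeq|v|\,[\ln(2|v|/g_0)-\frac32]$. By (B1), the first term is

$$ca\Big[\ln\frac{16a}{g_0}-\frac{11}3\Big]+o(a). \tag{B6}$$

*Second term.* For all $T$, we have $2TN\le\langle\epsilon\rangle/(1+S)$ and $2T(N_{ad}-N)\le\langle\epsilon\rangle S$. By (15) and (B3), the region $\Delta>a$ contributes $O(g_0)$.

For $\Delta=az<a$, put $g=g_0t$. Then

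$$aK\to\frac4\pi\sqrt{1-z^2},\qquad \frac{\langle\epsilon\rangle}a\to e(z),\qquad S\to\frac{3\sqrt{1-z^2}}{8t^5}.$$

The integrand is dominated by means of (B4) for $t<1$, and of (15) and (B3) for $t>1$. The $t$ integral equals $-\frac15\ln(\frac38\sqrt{1-z^2})$. By (B2), the second term is

$$-\frac{ca}5\Big[\ln\frac34-\frac{11}{12}\Big]+o(a). \tag{B7}$$

Adding (B6) and (B7) and dividing by $2T$ gives Eq. (17).

#### 4. The other laws

At fixed $a$ and $T$, the same bounds keep the last two terms of (B5) bounded as $a_*\to0$. Since $N_{ad}$ is Lipschitz in $\Delta$ and $g$, and $\mathbb E|y|=g$,

$$Y_{ad}=F(a/T)+O(g). \tag{B8}$$

The first term of (B5) is thus $F\ln(T/g_0)+O(1)$, which is Eq. (19).

For $a\to\infty$ at fixed $g$ and $z=\Delta/a$,

$$N\to\frac1{1+(g_z/g)^5},\qquad g_z^5=\frac{3Ta_*^4\sqrt{1-z^2}}{4\,e(z)} .$$

Domination follows from (B3) and (B4) at small $g$, and from $0\le1-Y\le1-Y_0+\sigma$ at large $g$. Since $Y_0$ depends only on $g/T$, we get $\delta\mathcal X\to\mathbb E\ln(T/g_z)+\mathrm{const}$. This is Eq. (20).

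For the third harmonic, Appendix A applies unchanged. In $K$, the factor $\sin^2\varphi$ is replaced by

$$\tfrac13\sin3\varphi\,\sin\varphi=\sin^2\varphi-\tfrac43\sin^4\varphi .$$

Its modulus is at most $\sin^2\varphi$, so the bounds above still hold. The coefficient of the logarithm is multiplied by $1-4M(4)/3M(2)=1/25$.

### C. The limit without dephasing

Here $\Gamma_1$ is of exact order $\omega g^2$. The linear response, which is the usual sum of resonant and Debye terms, stays bounded. We fix a small $\nu>0$ and split the $g$ integral into three parts.

*i) $g\ge\omega^{1/2-\nu}$.* Now $s\le\omega^{2\nu}$. For $k\ge1/\nu$ we have $s^k\le C\Gamma_1$, so (A3) gives

$$\dot I=-\Gamma_1(I-m)+O(\Gamma_1s),\qquad I=w+O(s).$$

Thus $I$ varies by $O(g^2)$ over a period, and averaging gives $w=N_{ad}+O(s+g^2)$. Using (A4) and integrating by parts, $\langle\zeta\sin\theta\cos\varphi\rangle=O(s)$. Hence $X=KN_{ad}+O(s+g^2)$. By (B3) and (B8), this range contributes $(\frac12-\nu)F\ln(1/\omega)+O(1)$.

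*ii) $\sqrt\omega<g<\omega^{1/2-\nu}$.* Since $|X|\le2/a$, this range contributes at most $(2W/a)\,\nu\ln(1/\omega)$ in modulus.

*iii) $g\le\sqrt\omega$.* We bound $|X|$ by $2/a$ times the oscillation of $r_z$. The cycle splits into at most four arcs, on each of which either $|x|\le\sqrt\omega$ or $|x|>\sqrt\omega$.

On arcs of the first kind, (A2) gives $|\dot r_z|\le Cg$. Their duration, integrated over $\Delta$, is at most $4\pi/\sqrt\omega$.

On arcs of the second kind, $|r_z-w\,\mathrm{sgn}\,x|\le Cg/\sqrt\omega$. We insert (A4) in (2a) and integrate by parts. The change of $w$ is then at most

$$2\sup\Big|\frac{\dot\theta}\lambda\Big|+\int\Big|\frac d{dt}\frac{\dot\theta}\lambda\Big|\,dt+\int\frac{\dot\theta^2}{|\lambda|}\,dt+Cg^2 .$$

Each term is at most $Cg/\sqrt\omega$, because $\int|\dot\theta|\,dt\le2\pi$ and

$$\Big|\frac{\dot\theta}\lambda\Big|\le\frac{a\omega g}{|x|^3},\qquad \Big|\frac d{dt}\frac{\dot\theta}\lambda\Big|\le C\omega g\Big(\frac\omega{|x|^3}+\frac{|\dot x|}{x^4}\Big).$$

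Altogether $\int|X|\,d\Delta\le Cg/\sqrt\omega$, so this range contributes $O(1)$.

Dividing by $\ln(1/\omega)$, and letting first $\omega\to0$ and then $\nu\to0$, proves Result 3.
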